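\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\HH}{\mathcal H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uU}{\underline U}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cli}[prop]{Claim}
\theoremstyle{remark}
\newtheorem*{nb}{Remark}

\title{\bf A short construction of multi-solitons with prescribed center of mass for a perturbed semilinear wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hamza and Zaag proved that a class of strongly perturbed semilinear wave equations on the line has blow-up solutions which decompose into any number $k\ge2$ of alternating solitons, with any given center of mass. We give a short self-contained proof. It is a shooting argument with a single stopping condition: the energy falls below that of $k$ solitons. It uses no spectral projection, no coercivity estimate for the linearized operator and no classification of blow-up. We also show that the blow-up point is characteristic for the whole class of perturbations.
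\end{abstract}

\section{Introduction}

We study finite-time blow-up for the Cauchy problem
\begin{equation}\label{PNLW}
\partial_t^2u=\partial_x^2u+|u|^{p-1}u+f(u)+g(x,t,u,\partial_xu,\partial_tu),
\qquad (u,\partial_tu)(0)=(u_0,u_1),
\end{equation}
where $x\in\R$, $p>1$ and the data lie in the uniformly local space $\rm H^1_{loc,u}\times L^2_{loc,u}$. The functions $f$ and $g$ are $C^1$, and there are $M_0>0$ and $\alpha>1$ such that, for all values of the arguments,
\begin{equation}\tag{$H$}
|f(u)|\le M_0\Big(1+\frac{|u|^p}{\log^\alpha(2+u^2)}\Big),\qquad
|g(x,t,u,b_1,b_2)|\le M_0\big(1+|u|^{\frac{p+1}2}+|b_1|+|b_2|\big).
\end{equation}
We call $(H')$ the special case where $|f|\le M_1(1+|u|^{p_1})$ with $p_1<p$, and $|g|\le M_1(1+|b_1|+|b_2|)$.

A blow-up solution lives on its maximal influence domain $D=\{0\le t<T(x)\}$, where $T$ is $1$-Lipschitz (see Alinhac \cite{A}). A point $x_0$ is \emph{non-characteristic} if $D$ contains the set $\{t_0\le t<T(x_0)-\delta_0|x-x_0|\}$ for some $\delta_0\in(0,1)$ and $t_0<T(x_0)$. Otherwise it is \emph{characteristic}.

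\medskip

For $f=g=0$, Merle and Zaag \cite{MZ07,MZ12a,MZ12b} showed that near a characteristic point the solution splits into $k\ge2$ solitons with alternate signs. C\^ote and Zaag \cite{CZ} found the precise positions of the solitons and constructed an example for each $k$. They moved its center of mass by a Lorentz transform. Hamza and Zaag extended the description to $(H')$ in \cite{HZ13}. In \cite{HZ19} they prescribed the center of mass under $(H)$, where Lorentz invariance is lost. We refer to \cite{Z} for a recent survey. The aim of this paper is a simpler proof of the main theorem of \cite{HZ19}.

\medskip

To state it, put
\[
a=\frac2{p-1},\qquad F(u)=|u|^{p-1}u,\qquad \kappa_0=(a(a+1))^{\frac1{p-1}},\qquad \rho(y)=(1-y^2)^a.
\]
Note that $ap=a+2$. The similarity variables with vertex $(0,T_0)$ are
\begin{equation}\label{defw}
w(y,s)=(T_0-t)^au(x,t),\qquad y=\frac x{T_0-t},\qquad s=-\log(T_0-t),
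\end{equation}
and one writes $w_0$ for $w$ when $T_0=T(0)$. The energy norm and the solitons are
\[
\|(q_1,q_2)\|_\HH^2=\int_{-1}^1\big(q_1^2+(1-y^2)(q_1')^2+q_2^2\big)\rho\,dy,
\qquad
\kappa(d,y)=\kappa_0\frac{(1-d^2)^{a/2}}{(1+dy)^a},\quad |d|<1.
\]
The centers of the solitons follow the system $\dot z=\T(z)$ in $\R^k$, where
\begin{equation}\label{toda}
\T_i(z)=c_1\big(e^{-a(z_i-z_{i-1})}-e^{-a(z_{i+1}-z_i)}\big),\qquad
c_1=2\cdot4^a\Big(\int_{-1}^1\rho\,dy\Big)^{-1},
\end{equation}
with the convention $z_0=-\infty$, $z_{k+1}=+\infty$. This system has the explicit solution
\begin{equation}\label{barzeta}
\bar\zeta_i(s)=\Big(i-\frac{k+1}2\Big)\frac{\log s}a+\bar\alpha_i,
\qquad \sum_i\bar\alpha_i=0,\qquad e^{-a(\bar\alpha_{i+1}-\bar\alpha_i)}=\frac{i(k-i)}{2ac_1}.
\end{equation}

\begin{thm}[Multi-soliton blow-up with prescribed center of mass]\label{mainth}
Assume $(H)$, and let $k\ge2$ and $\zeta_0\in\R$. For every small enough $T_0>0$, there are data $(u_0,u_1)\in C_c^\infty(\R)^2$ such that the solution of \eqref{PNLW} blows up, $T(0)=T_0$, and
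\begin{equation}\label{profile}
\left\|\begin{pmatrix}w_0(s)\\ \partial_sw_0(s)\end{pmatrix}
-\begin{pmatrix}\sum_{i=1}^k(-1)^{i+1}\kappa(d_i(s))\\0\end{pmatrix}\right\|_\HH\to0
\quad\text{as }s\to\infty,
\end{equation}
where $d_i(s)=-\tanh\zeta_i(s)$ and $\zeta_i(s)=\bar\zeta_i(s)+\zeta_0$. Moreover, the origin is a characteristic point.
\end{thm}

\begin{nb}
This contains \cite[Theorem 1]{HZ19}. There the last assertion is obtained only under $(H')$, from the classification in \cite{HZ13}.
\end{nb}

\begin{nb}
The constant $c_1$ of \cite{HZ19} is that of \cite{CZ}, and it agrees with \eqref{toda}. Indeed, by \cite[Theorem 1]{CZ}, when $f=g=0$ every characteristic point has, up to sign, the behavior \eqref{profile} with that constant, for some $k$ and $\zeta_0$. This applies to the solution of Theorem \ref{mainth}, and the distances between its solitons determine $c_1$. Our proof does not use this remark. An explicit value of $c_1$ was given earlier by Azaiez, Jendrej and Zaag, as reported in \cite{Z}.
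\end{nb}

The constructions in \cite{CZ,HZ19} follow each unstable mode separately. They need a two-parameter family of generalized solitons, a modulation lemma, the dual eigenfunctions of a non-self-adjoint operator, a coercivity estimate and the spectrum of the linearization of \eqref{toda}. Much of this is imported from \cite{MZ07,MZ12a,MZ12b}. C\^ote, Martel and Yuan \cite{CMY} treat the closely related damped Klein--Gordon equation for $p>2$, also by means of unstable eigenfunctions and coercivity. Our proof needs none of these tools. It has three steps.

\medskip

-- We start from a sum of $k$ solitons with modified amplitudes, and stop when the energy falls slightly below that of $k$ solitons. Until then the dissipation controls the whole remainder, including its unstable part. The only fact needed about the linearized operator is that its kernel is one-dimensional.

-- A function with $k$ alternating peaks of exactly the soliton height has at least the energy of $k$ solitons. So we choose the data such that, at the stopping time, the peaks have this height and the center of mass is $\zeta_0$. The stopping time must then be infinite.

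-- A comparison with one explicit function shows that the last soliton forces blow-up just outside the light cone. Hence the origin is characteristic.

\medskip

Several ingredients are known. The variable $\xi$ and the unknown $v$ below come from \cite{MZ07}. The cross term in the Lyapunov functional is that of Haraux and Jendoubi \cite{HJ}. The lower bound on the energy is Bogomolny's trick \cite{B}. The force between solitons is computed at their midpoint, as in Manton \cite{Ma}, and the centers are corrected in the spirit of \cite{CMY}. Feireisl \cite{F} used a variational argument, with symmetry, to handle the instability of multi-solitons for damped equations. Jendrej and Lawrie \cite{JL} combined a stopping time with the Poincar\'e--Miranda theorem to construct kink clusters. Comparison arguments for blow-up in the wave equation go back to Caffarelli and Friedman \cite{CF}.

We use two results without proof. One is the classical local theory of the wave equation on the line, recalled below. The other is the Poincar\'e--Miranda theorem \cite{Mi}: \emph{a continuous map $\Phi:[-\frac12,\frac12]^n\to\R^n$ has a zero if, for each $j$, $\pm\Phi_j\ge0$ on the face $\theta_j=\pm\frac12$.}

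\section{Construction of the solution in similarity variables}\label{sec2}

In this section we construct the multi-soliton and then prove Theorem \ref{mainth}. One proposition is proved in Appendix \ref{app}. We take $T_0=e^{-s_0}$ with $s_0$ large, and set
\[
\delta=\min\Big(\frac14,\frac{p-1}2,\alpha-1\Big).
\]
The constants $c,C>0$ depend only on $p,k,\zeta_0,M_0,\alpha$. We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\R)$. We put $\|\varphi\|_1^2=\|\varphi'\|^2+a^2\|\varphi\|^2$, and denote the dual norm by $\|\cdot\|_{-1}$.

Inside the cone $|x|<T_0-t$, let
\[
y=\tanh\xi,\qquad m=1-y^2,\qquad r=\sqrt{(T_0-t)^2-x^2}=e^{-s}\sqrt m,\qquad v(\xi,s)=r^au=m^{a/2}w.
\]
In the coordinates $\xi$ and $\tau=-\log r=s+\log\cosh\xi$, the operator $\Box=\partial_t^2-\partial_x^2$ equals $r^{-2}(\partial_\tau^2-\partial_\xi^2)$. Passing from $(\xi,\tau)$ to $(\xi,s)$ replaces $\partial_\tau$ by $\partial_s$ and $\partial_\xi$ by $\partial_\xi-y\partial_s$. Thus \eqref{PNLW} becomes
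\begin{equation}\label{eqv}
mv_{ss}+(2a+\Lambda)v_s=S(v)+G,
\end{equation}
where
\[
\Lambda=2y\partial_\xi+m,\qquad S(v)=v_{\xi\xi}-a^2v+F(v),\qquad G=r^{a+2}(f+g).
\]
The operator $\Lambda$ is antisymmetric on $L^2(\R)$, since $\partial_\xi y=m$. The soliton $\kappa(-\tanh\zeta,y)$ becomes $Q(\xi-\zeta)$, where
\[
Q(\xi)=\kappa_0\cosh^{-a}\xi,\qquad S(Q)=0.
\]
Finally,
\[
\|(w,w_s)\|_\HH^2=\int(v_\xi+ayv)^2+mv^2+mv_s^2,\qquad
\|v\|_1^2=\int(v_\xi+ayv)^2+a(a+1)mv^2,
\]
so $\|(w,w_s)\|_\HH^2$ is equivalent to $\|v\|_1^2+\int mv_s^2$. Our goal is therefore the following.

\begin{prop}[A multi-soliton solution of \eqref{eqv}]\label{propv}
For $s_0$ large enough, \eqref{PNLW} has a solution with data in $C_c^\infty$ such that $D$ contains $\{0\le t<T_0,\ |x|\le T_0-t\}$, $|v|\le2\kappa_0$, and
\[
\Big\|v(s)-\sum_{i=1}^k(-1)^{i+1}Q(\cdot-\zeta_i(s))\Big\|_1^2+\int mv_s^2\to0\quad\text{as }s\to\infty.
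\]
\end{prop}

We first recall the local theory for data in $C_c^\infty$ (see \cite{A} and \cite[Chapter 3]{Br}). The triple $(u,u_t+u_x,u_t-u_x)$ solves a semilinear hyperbolic system with $C^1$ right-hand side. So there is a unique maximal $C^2$ solution. On compact subsets of $D$ it persists under small changes of the data and depends continuously on them in $C^1$. It continues as long as $u$, $u_x$, $u_t$ stay bounded. By $(H)$ and Gronwall's lemma along characteristics, a bound on $u$ gives a bound on $u_x$ and $u_t$, uniformly in $x$. Hence $D$ is also the domain of the solution in the energy class, and $(u,u_t)(t)\in\rm H^1_{loc,u}\times L^2_{loc,u}$ for $t<\inf T$.

We say that $v$ is \emph{defined at time $s$} if the closed section $|x|\le T_0-t=e^{-s}$ lies in $D$. In that case $w$ is $C^2$ up to $y=\pm1$, so $v$ and its derivatives of order at most two are $O(e^{-a|\xi|})$. This justifies all the integrations by parts below, and $(v,v_s)$ depends continuously on $s$ and on the data in $H^1\times L^2$. We denote by $K_P$ the closed backward light triangle with vertex $P$ and base on $\{t=0\}$.

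\begin{lem}[Size of the perturbation, and continuation]\label{lemcauchy}\ \\
(i) Let $0<\epsilon\le1$ and $8M_0T_0\le\epsilon$. There is a constant $C_*$, depending on $\epsilon$ and the data, such that for all $P\in D\cap\{t\le T_0\}$,
\[
\iint_{K_P}|f+g|\le\epsilon\iint_{K_P}|u|^p+C_*.
\]
(ii) If $v$ is defined and bounded on $[s_0,s^*)$ with $s^*<\infty$, then it is defined beyond $s^*$.
\end{lem}

\begin{proof}
(i) By $(H)$, $|f+g|\le\frac\epsilon4|u|^p+C_\epsilon+M_0(|u_x|+|u_t|)$. Integrating $(\partial_t\mp\partial_x)(u_t\pm u_x)=\Box u$ along characteristics gives
\[
\iint_{K_P}\big(|u_x|+|u_t|\big)\le C_*+2T_0\iint_{K_P}\big(|u|^p+|f+g|\big).
\]
Combine the two inequalities and absorb the last term.

(ii) We let $C_*$ depend also on $s^*$ and $\sup|v|$. Let $\mu(t)$ be the maximum of $|u|$ on the section at time $t$. At distance $\ell$ from the ends of the section, $|u|^p=r^{-a-2}|v|^p\le C_*\ell^{-1-a/2}$. So the integral of $|u|^p$ over the section is at most
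\[
C_*\int_0^\infty\min\big(\mu(t)^p,\ell^{-1-a/2}\big)d\ell\le C_*\mu(t).
\]
D'Alembert's formula and (i) give $\mu(t)\le C_*+C_*\int_0^t\mu$. Hence $u$ is bounded, and the solution continues.
\end{proof}

For $z\in\R^k$, put
\[
Q_i=(-1)^{i+1}Q(\cdot-z_i),\qquad R=\sum_{i=1}^kQ_i.
\]
We call $z$ \emph{admissible} at time $s$ if $|z_i-\zeta_i(s)|\le1$ for all $i$. Then $c/s\le e^{-a(z_{i+1}-z_i)}\le C/s$. The midpoints $\mu_j=\frac12(z_j+z_{j+1})$ cut $\R$ into closed intervals $I_1,\dots,I_k$ with $z_i\in I_i$. Since $|Q|+|Q'|+|Q''|\le Ce^{-a|\xi|}\le CQ$, we have on $I_i$, for $j\ne i$,
\begin{equation}\label{cells}
|Q_j|\le|Q_i|,\qquad |Q_iQ_j|\le\frac Cs,\qquad |Q_j|\le C\omega,
\quad\text{where }\omega=s^{-1/2}\sum_{l=1}^{k-1}e^{-a|\xi-\mu_l|}.
\end{equation}

Our data depend on a parameter $\theta=(\nu_1,\dots,\nu_k,\phi)\in[-\frac12,\frac12]^{k+1}$. We take
\begin{equation}\label{data}
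z_i(s_0)=\zeta_i(s_0)+\phi,\qquad v(s_0)=\sum_{i=1}^k(1+\nu_i)Q_i,\qquad v_s(s_0)=0.
\end{equation}
Then $w(s_0)$ is a linear combination of functions $\kappa(d)$, so it is smooth in a neighborhood of $[-1,1]$ which does not depend on $\theta$. With a fixed cut-off we obtain data $(u_0,u_1)\in C_c^\infty$, depending continuously on $\theta$.

We impose no orthogonality condition. Instead, the centers follow the solution by gradient descent on $\frac12\|v-R\|^2$:
\begin{equation}\label{track}
\dot z_i=-\la q,Q_i'\ra,\qquad q=v-R.
\end{equation}
The right-hand side is bounded and Lipschitz in $z$, locally uniformly in $s$. So $z(s)$ exists as long as $v$ is defined, and is continuous in $\theta$. We measure the remainder and the center of mass by
\[
N^2=\|q\|_1^2+\int mv_s^2,\qquad Z=\frac1k\sum_{i=1}^kz_i-\zeta_0.
\]
With $W(v)=\frac{a^2}2v^2-\frac{|v|^{p+1}}{p+1}$, the static energy and the excess energy are
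\[
E(v)=\int\Big(\frac12v_\xi^2+W(v)\Big),\qquad \E(s)=\frac12\int mv_s^2+E(v)-kE(Q).
\]

\begin{lem}[Properties of the energy]\label{lemE}\ \\
(i) At any time where $\|v\|_1^2+\int mv_s^2\le C$, we have
\[
\|G\|\le Cs^{-\alpha},\qquad \dot\E\le-a\|v_s\|^2+Cs^{-2}.
\]
(ii) If $z$ is admissible, then $E(R)=kE(Q)+O(s^{-1/2})$. Moreover, $\E(s_0)\le-c|\nu|^2+Cs_0^{-1/2}$.\\
(iii) Let $v\in H^1(\R)$ satisfy $|v|\le\kappa_0$ and $v(\xi_i)=(-1)^{i+1}\kappa_0$ for some $\xi_1<\dots<\xi_k$. Then $E(v)\ge kE(Q)$.
\end{lem}

\begin{proof}
(i) We have $r^{a+2}u_x=e^{-s}(v_\xi+ayv)$ and $r^{a+2}u_t=e^{-s}(mv_s+yv_\xi+av)$. The other terms in $(H)$ are bounded by $C(1+|u|^p\log^{-\alpha}(2+u^2))$. Treating separately the cases $|u|\ge e^{as/2}$ and $|u|<e^{as/2}$, we get
\[
|G|\le Cs^{-\alpha}|v|^p+Ce^{-s}\big(m+|v|+|v_\xi|+m|v_s|\big),
\]
which gives the first bound. Multiplying \eqref{eqv} by $v_s$ gives $\dot\E=-2a\|v_s\|^2+\la G,v_s\ra$, hence the second.

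(ii) By \eqref{cells}, the energy density of $\sum(1+\nu_i)Q_i$ differs from the sum of the $k$ densities by $O(\omega)$, and $\int\omega\le Cs^{-1/2}$. Also $E(\lambda Q)=(\frac{\lambda^2}2-\frac{\lambda^{p+1}}{p+1})\int Q^{p+1}\le E(Q)-c(\lambda-1)^2$ for $\lambda\in[\frac12,\frac32]$.

(iii) The function $W$ is nonnegative on $[-\kappa_0,\kappa_0]$. Since $v$ vanishes at $\pm\infty$ and takes the prescribed values,
\[
E(v)\ge\int|v_\xi|\sqrt{2W(v)}\,d\xi\ge2k\int_0^{\kappa_0}\sqrt{2W}.
\]
As $(Q')^2=2W(Q)$, the same computation gives $E(Q)=2\int_0^{\kappa_0}\sqrt{2W}$.
\end{proof}

The next statement is proved in Appendix \ref{app}.

\begin{prop}[Dynamics of the centers and of the remainder]\label{propdyn}
There is $\epsilon_0>0$ such that the following holds for $s_0$ large. On any time interval where $v$ is defined, $z$ is admissible, $N\le\epsilon_0$ and $\E\ge-s^{-\delta}$, there are $C^1$ functions $\hat z(s)\in\R^k$ and $\F(s)\in\R$ such that
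\begin{align}
|\hat z-z|&\le CN, & \Big|\frac{d\hat z}{ds}-\T(\hat z)\Big|&\le C(N^2+s^{-1-\delta}),\label{dynz}\\
cN^2-Cs^{-\delta}\le\F&\le CN^2+Cs^{-\delta}, & \dot\F&\le-cN^2+Cs^{-1-\delta}.\label{dynF}
\end{align}
\end{prop}

It implies that the solution can leave the multi-soliton regime only by losing energy.

\begin{prop}[Control up to the stopping time]\label{propstop}
For $s_0$ large, there is a continuous function $\theta\mapsto\sigma\in[s_0,\infty]$ with the following properties.\\
(i) For finite $s\in[s_0,\sigma]$, $v$ is defined and $z$ is admissible. We have $\E>-s^{-\delta}$ on $[s_0,\sigma)$, and $\E(\sigma)\le-\sigma^{-\delta}$ if $\sigma<\infty$.\\
(ii) If $\sigma>s_0$, then for all finite $s\le s'$ in $[s_0,\sigma]$,
\begin{equation}\label{trap}
N(s)+|Z(s')-Z(s)|\le Cs^{-\delta/2}.
\end{equation}
(iii) If $\sigma=\infty$, then $Z$ has a limit $Z(\infty)$, and $z_i(s)-\zeta_i(s)\to Z(\infty)$ for all $i$.
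\end{prop}

\begin{proof}
If $\E(s_0)\le-s_0^{-\delta}$, we put $\sigma=s_0$. Otherwise Lemma \ref{lemE}(ii) gives $N(s_0)^2\le C|\nu|^2\le Cs_0^{-\delta}$. In that case, let $[s_0,\sigma)$ be the maximal interval on which $v$ is defined and
\begin{equation}\label{boot}
N<\epsilon_0,\qquad \max_i|z_i-\zeta_i|<1,\qquad \E>-s^{-\delta}.
\end{equation}

\emph{The remainder.} By \eqref{dynF}, $\dot\F\le-c\F+Cs^{-\delta}$ and $\F(s_0)\le Cs_0^{-\delta}$. Hence $\F\le Cs^{-\delta}$ on $[s_0,\sigma)$. Put $e=N^2+s^{-1-\delta}$. Using \eqref{dynF} again, we get
\begin{equation}\label{Nbound}
N(s)^2\le Cs^{-\delta},\qquad\int_s^\sigma e\le Cs^{-\delta}.
\end{equation}

\emph{The centers.} Write $\eta=\hat z-\zeta=\bar\eta\,(1,\dots,1)+\eta^\perp$, where $\zeta=(\zeta_1,\dots,\zeta_k)$ and $\sum_i\eta_i^\perp=0$. We have $\dot\zeta=\T(\zeta)$ and $\sum_i\T_i=0$, so $|\dot{\bar\eta}|\le Ce$ by \eqref{dynz}. Since $|\bar\eta-Z|\le CN$, this proves \eqref{trap} on $[s_0,\sigma)$. Next, $\eta$ is bounded, and summation by parts gives
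\[
\eta^\perp\cdot\big(\T(\hat z)-\T(\zeta)\big)
=c_1\sum_{i=1}^{k-1}e^{-a(\zeta_{i+1}-\zeta_i)}(\eta_{i+1}-\eta_i)\big(e^{-a(\eta_{i+1}-\eta_i)}-1\big)\le-\frac cs|\eta^\perp|^2.
\]
Thus $\frac d{ds}|\eta^\perp|^2\le-\frac cs|\eta^\perp|^2+Ce$. As $|\eta^\perp(s_0)|\le CN(s_0)$,
\[
|\eta^\perp(s)|^2\le C\Big(\frac{s_0}s\Big)^cs_0^{-\delta}+C\int_{s_0}^s\Big(\frac{s'}s\Big)^ce(s')\,ds'\le Cs_0^{-\delta}.
\]
If $\sigma=\infty$, the middle expression tends to $0$ by dominated convergence, and (iii) follows.

\emph{The stopping time.} We have shown that $N\le Cs_0^{-\delta/2}$ and $|z_i-\zeta_i|\le\frac12+Cs_0^{-\delta/2}$. If $\sigma<\infty$, then $v$ is defined beyond $\sigma$ by Lemma \ref{lemcauchy}(ii), and only the last condition in \eqref{boot} can fail at $\sigma$. This proves (i) and (ii).

Whenever $\sigma$ is finite, including the case $\sigma=s_0$, Lemma \ref{lemE}(i) gives
\[
\frac d{ds}(\E+s^{-\delta})\le Cs^{-2}-\delta s^{-1-\delta}<0\quad\text{at }s=\sigma.
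\]
So $\E+s^{-\delta}$ is positive before $\sigma$ and negative just after. By continuous dependence on the data, $\sigma$ is continuous in $\theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propv}]
We compare the heights of the peaks with that of the soliton by setting
\[
\lambda_i(s)=\max_{I_i}|v(s)|-\kappa_0,\qquad i=1,\dots,k.
\]
Define $\Phi:[-\frac12,\frac12]^{k+1}\to\R^{k+1}$ by
\[
\Phi(\theta)=\big(\lambda(\sigma),Z(\sigma)\big)\ \text{ if }\sigma<\infty,\qquad
\Phi(\theta)=\big(0,Z(\infty)\big)\ \text{ if }\sigma=\infty.
\]
If $\sigma>s_0$, then $|\lambda(s)|\le Cs^{-\delta/2}$ up to time $\sigma$, by \eqref{cells} and \eqref{trap}. Together with \eqref{trap}, this shows that $\Phi$ is the uniform limit, as $s\to\infty$, of the continuous maps $\theta\mapsto(\lambda,Z)(\min(\sigma,s))$. So $\Phi$ is continuous.

On the faces $\nu_i=\pm\frac12$, Lemma \ref{lemE}(ii) gives $\sigma=s_0$, so $\Phi_i=\pm\frac12\kappa_0+O(s_0^{-1/2})$. On the faces $\phi=\pm\frac12$, we have $Z(s_0)=\phi$, so $\Phi_{k+1}=\pm\frac12+O(s_0^{-\delta/2})$. By the Poincar\'e--Miranda theorem, $\Phi(\theta)=0$ for some $\theta$.

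Suppose that $\sigma<\infty$ for this $\theta$. Then $\max_{I_i}|v(\sigma)|=\kappa_0$ for every $i$. On $I_i$, the function $v(\sigma)$ is uniformly close to a positive multiple of $Q_i$, by \eqref{data} if $\sigma=s_0$ and by \eqref{trap} otherwise. So it takes the value $(-1)^{i+1}\kappa_0$ there. Lemma \ref{lemE}(iii) gives $\E(\sigma)\ge0$, which contradicts $\E(\sigma)\le-\sigma^{-\delta}$.

Therefore $\sigma=\infty$ and $Z(\infty)=0$. By Proposition \ref{propstop}, $N\to0$ and $z_i-\zeta_i\to0$. The bound $|v|\le2\kappa_0$ follows from \eqref{cells} and \eqref{trap}.
\end{proof}

\subsection*{Proof of Theorem \ref{mainth}}

Let $u$ be given by Proposition \ref{propv}. Then $T(0)\ge T_0$, and \eqref{profile} holds for the function $w$ in \eqref{defw}. It remains to show that $T(0)=T_0$ and that the origin is characteristic. The function $-u$ solves an equation of the same type, so after a change of sign we may assume that the $k$-th soliton is positive.

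We use the null coordinates $X=T_0-t+x$ and $Y=T_0-t-x$. Then $\Box=4\partial_X\partial_Y$, and in the cone $XY=r^2$ and $X/Y=e^{2\xi}$. For $s_1$ large, let $(X_1,Y_1)$ be the center of the last soliton, that is, the point where $s=s_1$ and $\xi=\zeta_k(s_1)$. Since $k\ge2$, we have $X_1\to0$ and $Y_1/X_1\to0$ as $s_1\to\infty$.

\begin{cli}\label{claim}
Let $L=2^{p+3}$, and let $T_0$ be small enough. For all large $s_1$, the point $P_1$ with null coordinates $(X_1,(1-L)Y_1)$ is not in $D$.
\end{cli}

The points $P_1=(x,t)$ tend to $(0,T_0)$, with $x>0$ and $(T_0-t)/x\to1$. So the claim gives $T(0)=T_0$, and shows that no $\delta_0<1$ satisfies the definition of a non-characteristic point. Thus it implies the theorem.

\begin{proof}[Proof of Claim \ref{claim}]
Suppose that $P_1\in D$. Below, $o(1)$ refers to $s_1\to\infty$ and is uniform in the point considered. We rescale by
\[
X=AX_1,\qquad Y=(1-B)Y_1,\qquad U(A,B)=(X_1Y_1)^{a/2}u,\qquad A_*=T_0/X_1.
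\]
Then $U$ is continuous on the rectangle $[1,A_*]\times[0,L]$, which lies in $K_{P_1}$. For $P=(A,B)$ in this rectangle, put $P'=(A,0)$ and $\Omega_P=[A,A_*]\times[0,B]$.

\emph{The values on $B=0$.} At $P'$ we have $\xi=\zeta_k(s_1)+\frac12\log A$ and $s_1-\log A\le s\le s_1$. The difference between $v$ and the sum of solitons centered at the $\zeta_i(s)$ tends to $0$ as $s+|\xi|\to\infty$, so it is $o(1)$ at $P'$. The first $k-1$ solitons are also $o(1)$ there. Finally, $\zeta_k(s_1)-\zeta_k(s)$ is nonnegative, and is $o(1)$ when $A$ stays bounded. Hence
\begin{equation}\label{line}
A^{a/2}U(P')=v(P')=Q\big(\tfrac12\log A\big)+o(1)\ge\kappa_0A^{-a/2}-o(1).
\end{equation}

\emph{An integral inequality.} The segment $\{Y=0,\ T_0\le X\le2T_0\}$ lies in $D$. So $u$ is bounded on the strip $\{t\ge0,\ X\ge T_0,\ |Y|\le LY_1\}$, uniformly for $s_1$ large. Integrating the equation over $\Omega_P$ therefore gives
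\[
u(P)=u(P')+O(1)+\frac14\iint_{\Omega_P}\big(F(u)+f+g\big)\,dXdY.
\]
We bound the contribution of $f+g$ by Lemma \ref{lemcauchy}(i), with some $\epsilon\le\frac12$ to be chosen. The triangle $K_P$ is covered by $\Omega_P$, the strip and $K_{P'}$. On $K_{P'}$ we have $|u|\le2\kappa_0(XY)^{-a/2}$, so $\iint_{K_{P'}}|u|^p\le C(AX_1Y_1)^{-a/2}$. Now multiply by $(X_1Y_1)^{a/2}$, which is $o(1)A^{-a/2}$ because $AX_1\le T_0$. With \eqref{line}, we obtain
\begin{equation}\label{intineq}
U(P)\ge\kappa_0A^{-a}-(C\epsilon+o(1))A^{-a/2}+\frac14\iint_{\Omega_P}\big(F(U)-\epsilon|U|^p\big)\,dAdB.
\end{equation}

\emph{Comparison.} For $B<L$, let $\uU=\kappa_0(A-B/L)^{-a}$. It solves $-\partial_A\partial_B\uU=\uU^p/L$, so
\begin{equation}\label{sub}
\uU(P)=\kappa_0A^{-a}+o(1)A^{-a/2}+\frac1L\iint_{\Omega_P}\uU^p.
\end{equation}
Let $b=\gamma A^{-a/2}$, where $\gamma^{p-1}=a/(4L)$. Then $\iint_{\Omega_P}b^p\le\frac12b(P)$. Wherever $U\ge\uU-b$, we have $U_-\le b$ and $\uU^p\le2^p(U_+^p+b^p)$, hence
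\[
\frac14\big(F(U)-\epsilon|U|^p\big)\ge\frac18U_+^p-\frac12U_-^p\ge\frac1L\uU^p-b^p.
\]
Fix $\epsilon$ so that $C\epsilon\le\gamma/4$ in \eqref{intineq}. This only requires $T_0$ to be small. If $B=0$, or if $U\ge\uU-b$ on $\Omega_P$, then \eqref{intineq} and \eqref{sub} give
\[
U(P)\ge\uU(P)-\big(\tfrac34+o(1)\big)b(P)>\uU(P)-b(P).
\]
By continuity in $B$, we get $U>\uU-b$ on $[1,A_*]\times[0,L)$. But $\uU(1,B)\to\infty$ as $B\to L$, while $U$ is bounded. This contradiction proves the claim and Theorem \ref{mainth}.
\end{proof}

\appendix
\section{Dynamics of equation \eqref{eqv} near a sum of solitons}\label{app}

We prove Proposition \ref{propdyn} in three parts. The first contains estimates at a fixed time, the second gives \eqref{dynz}, and the third gives \eqref{dynF}.

\bigskip
\noindent{\bf Part 1: Estimates at a fixed time}

\begin{lem}\label{lemstat}
There is $\epsilon_0>0$ such that, if $s$ is large, $z$ is admissible and $\|q\|_1\le\epsilon_0$, then
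\begin{align}
\|S(R)\|+\sum_{i\ne j}\int|Q_iQ_j|&\le Cs^{-1/2-\delta},\label{res}\\
\big|\la S(R+q),Q_i'\ra+2a\|Q'\|^2\T_i(z)\big|&\le C\big(\|q\|^2+s^{-1-\delta}\big),\label{force}\\
\|q\|_1&\le C\Big(\|S(R+q)\|_{-1}+\sum_i|\la q,Q_i'\ra|+s^{-1/2-\delta}\Big).\label{inv}
\end{align}
\end{lem}

\begin{proof}
\emph{Proof of \eqref{res}.} Let $h=s^{-2\delta}\omega^{1-2\delta}$, so that $\|h\|_{L^1}+\|h\|\le Cs^{-1/2-\delta}$. Since $2\delta\le\min(1,p-1)$, \eqref{cells} gives
\begin{equation}\label{hbound}
|Q_i|^{p-1}|Q_j|+|Q_iQ_j|\le C|Q_iQ_j|^{2\delta}|Q_j|^{1-2\delta}\le Ch\quad\text{on }I_i,\text{ for }j\ne i.
\end{equation}
Hence $S(R)=F(R)-\sum F(Q_j)$ and all the products $Q_jQ_l$ with $j\ne l$ are $O(h)$ on $\R$.

\medskip
\emph{Proof of \eqref{force} for $q=0$.} By \eqref{cells}, $|Q_i'-\mathbf 1_{I_i}R'|\le C\omega$ on $\R$. Also $\int h\omega\le Cs^{-1-\delta}$. Therefore
\[
\la S(R),Q_i'\ra=\int_{I_i}S(R)R'+O(s^{-1-\delta})=\Big[\frac12(R')^2-W(R)\Big]_{\partial I_i}+O(s^{-1-\delta}).
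\]
The bracket vanishes at $\pm\infty$. Let $\ell_j=z_{j+1}-z_j$. At the midpoint $\mu_j$, the values of $Q_j$ and $Q_{j+1}$ cancel, their derivatives are equal, and the other solitons are $O(s^{-3/2})$. Moreover
\[
|Q'(\ell_j/2)|=a2^a\kappa_0e^{-a\ell_j/2}\big(1+O(e^{-\ell_j})\big),\qquad e^{-\ell_j}\le Cs^{-(p-1)/2}\le Cs^{-\delta}.
\]
So the bracket equals $2a^24^a\kappa_0^2e^{-a\ell_j}+O(s^{-1-\delta})$ at $\mu_j$. This is the claim, because $\|Q'\|^2=\frac a2\kappa_0^2\int_{-1}^1\rho\,dy=a4^a\kappa_0^2/c_1$.

\medskip
\emph{Proof of \eqref{force} in general.} Differentiating $S(Q_i)=0$ gives $(\partial_\xi^2-a^2+F'(Q_i))Q_i'=0$. Hence
\[
\la S(R+q)-S(R),Q_i'\ra=\int_0^1\big\la\big(F'(R+\beta q)-F'(Q_i)\big)q,Q_i'\big\ra\,d\beta.
\]
We claim that
\[
|Q_i|\,|F'(R+\beta q)-F'(Q_i)|\le C(|q|+h).
\]
This is clear where $|q|\ge|Q_i|$, so assume $|q|<|Q_i|$. On $I_j$ with $j\ne i$, the left side is at most $C|Q_i||Q_j|^{p-1}\le Ch$, by \eqref{hbound}. On $I_i$, write $R+\beta q=(1+\chi)Q_i$ with $|\chi|\le k$. Since $|F'(1+\chi)-F'(1)|\le C|\chi|$, the left side is at most $C|Q_i|^{p-1}|R+\beta q-Q_i|\le C(h+|q|)$. This proves the claim. The integral above is therefore $O(\|q\|^2+\|h\|^2)$.

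\medskip
\emph{Proof of \eqref{inv}.} If it fails, then by \eqref{res} there are $s_n\to\infty$, admissible centers $z^n$ and nonzero $q_n\to0$ in $H^1$ such that $\varphi_n=q_n/\|q_n\|_1$ satisfies
\[
\|\varphi_n''-a^2\varphi_n+V_n\varphi_n\|_{-1}\to0,\qquad \la\varphi_n,Q_i'\ra\to0,\qquad\text{where }V_n=\int_0^1F'(R+\beta q_n)\,d\beta.
\]
By \eqref{cells} and the continuity of $F'$, $V_n-\sum_iF'(Q_i)\to0$ uniformly. So any weak $H^1$ limit $\varphi$ of $\varphi_n(\cdot+z_i^n)$ solves $\varphi''-a^2\varphi+F'(Q)\varphi=0$ and is orthogonal to $Q'$. Its Wronskian with the solution $Q'$ is constant and vanishes at infinity. Thus $\varphi$ is a multiple of $Q'$, and $\varphi=0$. By local compactness, $\int V_n\varphi_n^2\to0$. Testing the equation against $\varphi_n$ gives $\|\varphi_n\|_1\to0$, a contradiction.
\end{proof}

From now on we assume the hypotheses of Proposition \ref{propdyn}. By \eqref{track},
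\begin{equation}\label{qs}
q_s=v_s+\sum_j\dot z_jQ_j',\qquad|\dot z|\le CN.
\end{equation}

\medskip
\noindent{\bf Part 2: The equation of the centers}

\medskip
Let
\[
\Pi_i=\la mv_s,Q_i'\ra+\la q,(2a-\Lambda)Q_i'\ra,\qquad \hat z_i=z_i-\frac{\Pi_i}{2a\|Q'\|^2}.
\]
Then $|\hat z-z|\le CN$. We differentiate $\Pi_i$ using \eqref{eqv} and \eqref{qs}. The time derivative of $Q_i'$ contributes $O(N^2)$, and the two terms $\la v_s,(2a-\Lambda)Q_i'\ra$ cancel. This leaves
\[
\dot\Pi_i=\la S(v)+G,Q_i'\ra+\sum_j\dot z_j\la Q_j',(2a-\Lambda)Q_i'\ra+O(N^2).
\]
The term $j=i$ equals $2a\|Q'\|^2\dot z_i$, since $\Lambda$ is antisymmetric. The terms $j\ne i$ are $O(Ns^{-1/2-\delta})$ by \eqref{res}. With \eqref{force} and $\|G\|\le Cs^{-1-\delta}$, we get
\[
\dot\Pi_i=2a\|Q'\|^2\big(\dot z_i-\T_i(z)\big)+O(N^2+s^{-1-\delta}).
\]
Since $|\T(\hat z)-\T(z)|\le CN/s$, this is \eqref{dynz}.

\bigskip
\noindent{\bf Part 3: A Lyapunov functional}

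\medskip
Let $\psi=(a^2-\partial_\xi^2)^{-1}S(v)$, so that $\la S(v),\psi\ra=\|\psi\|_1^2=\|S(v)\|_{-1}^2$. We can also write
\[
\psi=-v+(a^2-\partial_\xi^2)^{-1}F(v)=-q+(a^2-\partial_\xi^2)^{-1}\big(F(v)-F(R)+S(R)\big).
\]
The first formula gives $\|\psi_s\|\le C\|v_s\|$, and the second gives $\|\psi\|\le C(\|q\|+s^{-1/2})$. Consider
\[
\F_0=\E-\la mv_s,\psi\ra+K_1\|q\|^2.
\]
Expanding $E$ around $R$, with Lemma \ref{lemE}(ii) and \eqref{res}, gives
\[
\E=\tfrac12N^2+O(\|q\|^2+s^{-1/2}).
\]
Also $|\la mv_s,\psi\ra|\le\frac14N^2+C(\|q\|^2+s^{-1})$. So we can fix $K_1\ge1$ such that
\begin{equation}\label{F0}
\tfrac14N^2-Cs^{-1/2}\le\F_0\le CN^2+Cs^{-1/2}.
\end{equation}
By \eqref{eqv}, \eqref{track} and \eqref{qs},
\begin{align*}
\frac d{ds}\la mv_s,\psi\ra&=\|\psi\|_1^2+\la G,\psi\ra-\la v_s,(2a-\Lambda)\psi\ra+\la mv_s,\psi_s\ra\\
&\ge\tfrac12\|S(v)\|_{-1}^2-C\|v_s\|^2-Cs^{-2},\\
\frac d{ds}\|q\|^2&=2\la q,v_s\ra-2\sum_i\la q,Q_i'\ra^2.
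\end{align*}
By \eqref{inv}, the terms $\|S(v)\|_{-1}^2$ and $\sum_i\la q,Q_i'\ra^2$ together control $\|q\|_1^2$, up to $Cs^{-1-2\delta}$. Using Young's inequality for $\la q,v_s\ra$ and Lemma \ref{lemE}(i) for $\dot\E$, we obtain
\[
\dot\F_0\le-c\|q\|_1^2+C\|v_s\|^2+Cs^{-1-\delta}.
\]
Finally, let $\F=\F_0+K_2\E$. For $K_2$ large, the dissipation in Lemma \ref{lemE}(i) absorbs $C\|v_s\|^2$ and controls $\int mv_s^2$. Hence $\dot\F\le-cN^2+Cs^{-1-\delta}$. The two bounds on $\F$ in \eqref{dynF} follow from \eqref{F0} and $-s^{-\delta}\le\E\le CN^2+Cs^{-1/2}$. Proposition \ref{propdyn} is proved.\qed

\end{document}
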